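# ON OVERLOAD IN A STORAGE MODEL WITH A HERMITE INPUT

Claude

*Autonomous unpublished manuscript*

Let $X$ be a Hermite process of any order $q\ge2$, self-similar with index $H\in(\frac12,1)$. For $c>0$ and $\gamma>H$, consider the storage process $Y(t)=\sup_{s\ge t}(X(s)-X(t)-c(s-t)^\gamma)$. We find the exact asymptotics, as $u\to\infty$, of $\mathbf P\{Y(0)>u\}$, and of $\mathbf P\{\sup_{[0,t(u)]}Y>u\}$ for windows of every length. The generalized and strong Piterbarg properties hold if and only if $t(u)=o(u^\zeta)$, where $\zeta=(q-1+2H-\gamma)/(\gamma(q-1+H))$. On the way we determine the exact right tail of every Hermite distribution. The key step is a proof, by monotone transport, that the variational problem behind this tail has a nondegenerate solution that is unique up to sign.

**1. Introduction.** Let $X$ be a process with stationary increments that is self-similar with index $H$. With $X$ as accumulated inflow, and constants $c>0$ and $\gamma>H$ describing the service, the *storage process* is the stationary process

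$$Y(t)=\sup_{s\ge t}\big(X(s)-X(t)-c(s-t)^\gamma\big).\tag{1.1}$$

One wants to know how likely an overload $\{Y(t)>u\}$ is, and how that probability changes when the store is watched over a period. In the terminology of Albin and Samorodnitsky (2004), $Y$ has the *generalized Piterbarg property* for the windows $[0,t(u)]$ if

$$\mathbf P\Big\{\sup_{[0,t(u)]}Y>u\Big\}\sim\mathbf P\{Y(0)>u\}\qquad\text{as }u\to\infty,\tag{1.2a}$$

and the *strong Piterbarg property* if

$$\mathbf P\Big\{\sup_{[0,t(u)]}Y>u\Big\}\sim\mathbf P\Big\{\inf_{[0,t(u)]}Y>u\Big\}.\tag{1.2b}$$

It has the *Piterbarg property* if (1.2a) holds for every constant $t$.

Two kinds of input are well understood. For Gaussian input, see Hüsler and Piterbarg (1999, 2004), Piterbarg (2001), Dębicki and Kosiński (2014) and Dębicki and Liu (2016). Albin and Samorodnitsky (2004) treated infinitely divisible input with a subexponential Lévy tail, where overload comes from one big jump.

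Neither theory reaches the *Hermite processes*. These are the standard non-Gaussian self-similar processes with finite variance, and they are the scaling limits of nonlinear functions of long-memory Gaussian noise [Dobrushin and Major (1979), Taqqu (1979)]. For order $q=2$, the tail of $X(1)$ follows from Zolotarev (1961), and Albin (1998) studied the supremum over a bounded interval. For $q\ge3$, the asymptotics known to us are logarithmic, even for $X(1)$ [Borell (1978)]. They involve a variational constant that also governs the law of the iterated logarithm [Mori and Oodaira (1986), Moldavskaya (2026)]. Exact results for chaos built from finitely many Gaussian variables or processes are in Hashorva, Korshunov and Piterbarg (2015) and Piterbarg (2016). They require knowledge of the maximizers, which is the main obstacle here.

In Section 3 we remove this obstacle for all $q\ge2$ and $H\in(\frac12,1)$, and obtain

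$$\mathbf P\{X(1)>x\}\sim K_1x^{-1/q}\exp\{-K_2x^{2/q}\}.$$

In Section 4 we show that, with $\alpha=2-(2-2H)/q$,

$$\mathbf P\{Y(0)>u\}\sim K_3\,r^{2/\alpha-2}e^{-r^2/2},\qquad r=K_4u^{(1-H/\gamma)/q}.$$

All four constants are identified. We also find the overload probability for every window. This gives the exact range of (1.2), an exponential law for the time to overload, and a Gumbel law for long-run maxima. Section 5 contains examples.

The transport argument adapts a use of Jensen's inequality that Blanchet, Calvez and Carrillo (2008) and Calvez, Carrillo and Hoffmann (2021) introduced for Keller–Segel equilibria. We combine it with Laplace's method on Wiener space [cf. Ben Arous (1988)], the block method of Pickands (1969), and conditioning on a single exceedance as in Albin (1990).

**2. Hermite processes and Gaussian chaos.** This section collects notation and standard facts. The letter $C$ denotes positive constants that may change from line to line. We write $\varphi$ and $\Psi$ for the standard normal density and tail, and $\mathrm{He}_k$ for the monic Hermite polynomials.

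2.1. *Hermite processes.* Fix an integer $q\ge2$ and $H\in(\frac12,1)$, and put

$$D=(2-2H)/q,\qquad \alpha=2-D.$$

Thus $0<qD<1$ and $1<\alpha<2$. Let $W$ be white noise on $L^2(\mathbb R)$, with multiple integrals $I_k$. Let $g_s(x)=c_D(s-x)_+^{-(1+D)/2}$, with $c_D>0$ such that $\int g_sg_{s'}=|s-s'|^{-D}$.

For $1\le k\le q$ and bounded $w$ with compact support, put $f_k(w)=\int w(s)g_s^{\otimes k}\,ds$. If $w$ is supported on an interval of length $\ell$, then

$$\|f_k(w)\|^2=\iint w(s)w(s')|s-s'|^{-kD}\,ds\,ds'\le C\|w\|_\infty^2\,\ell^{2-kD}.\tag{2.1}$$

The Hermite process is the continuous version of

$$X(t)=I_q(f_q(\mathbf 1_{[0,t]})),\qquad t\in\mathbb R,$$

where $\mathbf 1_{[a,b]}=-\mathbf 1_{[b,a]}$ for $b<a$. In this normalization $\operatorname{Var}X(1)=q!/(H(2H-1))$. For $a\in\mathbb R$ and $\ell>0$,

$$\ell^{-H}\big(X(a+\ell\,\cdot)-X(a)\big)\tag{2.2}$$

is the Hermite process built from the white noise $h\mapsto W(\ell^{-1/2}h((\cdot-a)/\ell))$.

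For $h\in L^2(\mathbb R)$, write $\hat h(s)=\int g_sh$. By Fubini's theorem, $\hat h\in L^q_{\rm loc}$ and $\langle f_k(w),h^{\otimes k}\rangle=\int w\hat h^k$.

2.2. *Gaussian chaos.* A variable $F$ in the $k$th chaos satisfies [Janson (1997), Chapters 5 and 6]

$$\|F\|_p\le p^{k/2}\|F\|_2\quad(p\ge2),\qquad \mathbf P\{|F|>x\|F\|_2\}\le C\exp\{-x^{2/k}/C\}.\tag{2.3}$$

Let $Z$ be a continuous process in the $q$th chaos with $\|Z(s)-Z(s')\|_2\le\sigma|s-s'|^H$. By (2.3) and chaining, its Hölder seminorm $M$ of order $\frac12$ on a fixed bounded interval satisfies

$$\mathbf P\{M>x\sigma\}\le C\exp\{-x^{2/q}/C\}.\tag{2.4}$$

Let $h$ be a unit vector and $N=W(h)$. Write $f^\perp$ for the projection of a $k$-tensor $f$ on $(h^\perp)^{\otimes k}$. If $\hat h$ is locally bounded, the addition formula for Hermite polynomials gives

$$I_q(f_q(w))=\mathrm{He}_q(N)\int w\hat h^q+\sum_{k=1}^q\binom qk\mathrm{He}_{q-k}(N)\,I_k\big(f_k(w\hat h^{q-k})^\perp\big).\tag{2.5}$$

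The integrals on the right are independent of $N$.

The next lemma is a case of the large deviation bound of Borell (1978) and Ledoux (1990).

LEMMA 1. *Let $F_i=I_{k_i}(f_i)$ and $P_i(h)=\langle f_i,h^{\otimes k_i}\rangle$ for $i\le d$. If a closed set $B\subset\mathbb R^d$ contains no point $(P_i(h))_i$ with $\|h\|\le1$, then, for some $\varepsilon>0$ and all large $r$,*

$$\mathbf P\{(r^{-k_i}F_i)_i\in B\}\le e^{-(1+\varepsilon)r^2/2}.$$

PROOF. The map $P=(P_i)$ is weakly continuous and norm-Lipschitz on bounded sets. So for some $\delta>0$, the image of the ball of radius $1+\delta$ has distance more than $2\delta$ from $B$.

By (2.3), we may replace the $f_i$ by their projections on the tensor powers of a large finite-dimensional subspace. This changes $(r^{-k_i}F_i)$ by at most $\delta$, outside an event of probability $Ce^{-r^2}$. If $Z$ is the standard Gaussian vector of that subspace, the new vector is $P(Z/r)+O(r^{-2})$ on $\{|Z|\le(1+\delta)r\}$. The complement of this event has probability at most $e^{-(1+\delta)r^2/2}$ for large $r$. $\square$

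We also use Kolmogorov's criterion in the following form. Suppose that $F$ is a continuous field on a fixed cube of dimension at most four, with $\mathbf E|F(z)-F(z')|^{10}\le\sigma|z-z'|^5$. Then its Hölder seminorm of order $\frac1{20}$ has tenth moment at most $C\sigma$.

2.3. *Pickands constants.* Let $\mathcal W_0$ and $\mathcal W_1$ be independent copies of $\sqrt2B(s)-|s|^\alpha$, where $B$ is two-sided fractional Brownian motion with variance $|s|^\alpha$. Let $\mathcal E$ be an independent standard exponential variable. Put

$$\mathcal H^+(T)=\mathbf E\exp\sup_{[0,T]}\mathcal W_0,\qquad\mathcal H^-(T)=\mathbf E\exp\inf_{[0,T]}\mathcal W_0 .$$

These functions are continuous and equal one at $T=0$, and $\mathcal H^+(T)>1$ for $T>0$. The Pickands constant $\mathcal H=\lim_{T\to\infty}\mathcal H^+(T)/T$ is positive and finite [Pickands (1969)].

**3. The tail of the input.** Large values of $X(1)$ are governed by

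$$\Lambda=\sup\Big\{\int_0^1\hat h(s)^q\,ds:\ \|h\|\le1\Big\}.\tag{3.1}$$

THEOREM 1. (i) *There is exactly one nonnegative maximizer $h_*$ in (3.1). The only other maximizer is $-h_*$, when $q$ is even. The function $U=\hat h_*$ is continuous, positive and symmetric about $\frac12$, and*

$$\Lambda U(s)=\int_0^1|s-x|^{-D}U(x)^{q-1}\,dx,\qquad U(0)^q=U(1)^q=H\Lambda.\tag{3.2}$$

(ii) *The nonnegative Hilbert–Schmidt operator $A$ with kernel $(q-1)\Lambda^{-1}f_2(U^{q-2}\mathbf 1_{[0,1]})$ satisfies $Ah_*=(q-1)h_*$. Its eigenvalues $\mu_1\ge\mu_2\ge\cdots$ on $h_*^\perp$ are all strictly less than one.*

PROOF OF (i). The supremum is attained, by weak continuity. Since $g_s\ge0$, the function $|h|$ is a maximizer whenever $h$ is. Let $h_*\ge0$ be a maximizer and $U=\hat h_*$. Lagrange's condition reads

$$\Lambda h_*=\int_0^1U(s)^{q-1}g_s\,ds,\tag{3.3}$$

which gives the integral equation in (3.2).

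Put $q'=q/(q-1)$ and $\beta=q'-1=1/(q-1)$. We have $U^{q-1}\in L^{q'}[0,1]$ and $|\cdot|^{-D}\in L^q_{\rm loc}$, so $U$ is continuous and positive. By (3.3), $h_*>0$ on $(-\infty,1)$ and $h_*=0$ on $(1,\infty)$.

For $\rho\ge0$ on $[0,1]$, put

$$\mathcal I(\rho)=\Big\|\int_0^1\rho(s)g_s\,ds\Big\|^2=\iint|a-b|^{-D}\rho(a)\rho(b)\,da\,db,\qquad\mathcal S(\rho)=\int\rho^{q'}.$$

The map $h\mapsto\hat h\in L^q[0,1]$ has norm $\Lambda^{1/q}$, and so does its adjoint. Hence $J=\mathcal I/\mathcal S^{2/q'}\le\Lambda^{2/q}$. By (3.3), equality holds at the probability density $\rho_*$ proportional to $U^{q-1}$.

Let $\Phi$ be an increasing bi-Lipschitz bijection of $[0,1]$, and let $\rho$ be the image of $\rho_*$ under $\Phi$. Write $[f]_{ab}$ for the average of $f$ over $[a,b]$. Let $\pi$ be the probability law on $\{a<b\}$ with density proportional to $(b-a)^{-D}\rho_*(a)\rho_*(b)$. A change of variables gives

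$$I:=\frac{\mathcal I(\rho)}{\mathcal I(\rho_*)}=\int[\Phi']_{ab}^{-D}\,d\pi,\qquad S:=\frac{\mathcal S(\rho)}{\mathcal S(\rho_*)}=\int_0^1(\Phi')^{-\beta}\,\frac{U^q}{\Lambda}.$$

Let $\bar\pi(x)=\int\mathbf 1_{\{a<x<b\}}(b-a)^{-1}d\pi$. This is a probability density with $\int[f]_{ab}\,d\pi=\int f\bar\pi$.

Take $\Phi'=1+\varepsilon f$, with $f$ bounded and of mean zero. Since $I/S^{2/q'}$ is maximal at $\varepsilon=0$, we get $D\int f\bar\pi=(2/q)\int fU^q/\Lambda$. So $U^q/\Lambda-(1-H)\bar\pi$ is constant, and integration identifies the constant:

$$U^q/\Lambda=H+(1-H)\bar\pi\qquad\text{a.e. on }[0,1].\tag{3.4}$$

As $\bar\pi(x)\le C(x\wedge(1-x))^{1-D}$, the boundary values in (3.2) follow.

For general $\Phi$, put

$$d(\Phi)=\int_0^1\big((\Phi')^{-\beta}-1+\beta(\Phi'-1)\big)=\int_0^1(\Phi')^{-\beta}-1 .$$

This is nonnegative, and zero only for the identity. By (3.4) and Jensen's inequality,

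$$S\ge H(1+d(\Phi))+(1-H)\int[\Phi']_{ab}^{-\beta}\,d\pi.$$

Now $D/\beta=(q-1)D<1$, so $z^{-D}\le1+(D/\beta)(z^{-\beta}-1)$ for $z>0$. Also $D/(\beta(1-H))=2/q'\ge1$. Therefore

$$I\le1+\frac2{q'}\big(S-1-Hd(\Phi)\big)\le S^{2/q'}-\frac{2H}{q'}\,d(\Phi).\tag{3.5}$$

Every continuous positive probability density on $[0,1]$ is the image of $\rho_*$ under such a map $\Phi$. So $\rho_*$ is the only maximizer of $J$ among these densities. This gives the symmetry of $U$ and, by (3.3), the uniqueness of $h_*$.

If $h$ is any maximizer, then $|h|=h_*$, and $|\hat h|=U$ a.e. on $[0,1]$. Thus $h$ has constant sign on $(-\infty,s)$ for almost every $s\in(0,1)$, so $h=\pm h_*$. $\square$

PROOF OF (ii). The first claim is (3.3). Suppose that $Ah=\mu h$, with $h\perp h_*$, $\|h\|=1$ and $\mu\ge1$. As above, $v=\hat h$ is continuous. It is not proportional to $U$ on $[0,1]$, since otherwise $Ah$ would be proportional to $h_*$. Moreover,

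$$\int_0^1U^{q-1}v=0,\qquad\int_0^1U^{q-2}v^2=\Lambda\beta\mu,\qquad\int_0^1U^{q-2}v\,g_s\,ds=\Lambda\beta\mu h.$$

Let $\rho_\varepsilon$ be the probability density proportional to $U^{q-1}+\varepsilon U^{q-2}v$. Since $J$ is homogeneous of degree zero, Taylor expansion gives

$$\frac{J(\rho_\varepsilon)}{J(\rho_*)}=\frac{1+\varepsilon^2\beta^2\mu^2}{1+\varepsilon^2\beta^2\mu+o(\varepsilon^2)}\ge1-o(\varepsilon^2).$$

On the other hand, the distribution functions of $\rho_\varepsilon$ and $\rho_*$ differ somewhere by at least $|\varepsilon|/C$. The corresponding map $\Phi$ has derivative bounded above and below, uniformly in small $\varepsilon$. Hence

$$d(\Phi)\ge\frac1C\int_0^1(\Phi'-1)^2\ge\frac1C\sup_x|\Phi(x)-x|^2\ge\frac{\varepsilon^2}C.$$

By (3.5), $J(\rho_\varepsilon)/J(\rho_*)\le1-\varepsilon^2/C$, which is a contradiction. $\square$

Let $n_q=2$ for even $q$ and $n_q=1$ for odd $q$. By Theorem 1, the constant

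$$\kappa=n_q\,e^{-(q-1)/2}\prod_{j\ge1}(1-\mu_j)^{-1/2}e^{-\mu_j/2}$$

is positive and finite.

THEOREM 2. *As $r\to\infty$, we have $\mathbf P\{X(1)>\Lambda r^q\}\sim\kappa\Psi(r)$.*

PROOF. Apply (2.5) with $h=h_*$ and $N=W(h_*)$. The term $k=1$ vanishes by (3.3). So $X(1)=\Lambda\mathcal P(N)$, where

$$\mathcal P(x)=\mathrm{He}_q(x)+\sum_{k=2}^q\mathrm{He}_{q-k}(x)Q_k .$$

Here $Q_k$ belongs to the $k$th chaos of the restriction $W^\perp$ of $W$ to $h_*^\perp$. With independent standard normal $N_j$,

$$V:=\frac{Q_2}q-\frac{q-1}2=\frac12\sum_j\mu_j(N_j^2-1)-\frac{q-1}2 .$$

Thus $n_q\mathbf Ee^V=\kappa$, and $\mathbf Ee^{pV}<\infty$ for some $p>1$, by Theorem 1(ii). Put $R=1\vee\max_k|Q_k|^{1/k}$. By (2.3), $\mathbf Ee^{R^2/C}<\infty$.

Let $E_r=\{X(1)>\Lambda r^q\}$ and $G_r=\{|N-r|\le\delta r,\ R\le\delta r\}$. For even $q$, let $G_r^-$ be the image of $G_r$ under $W\mapsto-W$, a map that leaves $X$ unchanged. For odd $q$, let $G_r^-$ be empty. Apply Lemma 1 to $(X(1),N,Q_2,\dots,Q_q)$. By Theorem 1(i), for every $\delta>0$ there is an $\varepsilon>0$ such that

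$$\mathbf P\{E_r\setminus(G_r\cup G_r^-)\}\le e^{-(1+\varepsilon)r^2/2}\qquad\text{for large }r.\tag{3.6}$$

Take $\delta$ small. On $\{R\le\delta r\}$ we have

$$\mathcal P(r)=r^q+qr^{q-2}\big(V+O(R^3/r)\big),\qquad\mathcal P'(x)=qx^{q-1}\big(1+O(R^2/r^2)\big)$$

for $x\in[r/2,2r]$, with constants that do not depend on $\delta$. So, with $\eta=r(N-r)$, the event $E_r\cap G_r$ is the event that $R\le\delta r$ and $\eta_r<\eta\le\delta r^2$. Here $\eta_r=-V+O(R^3/r)$ depends only on $W^\perp$. Consequently, for $F\ge0$,

$$\mathbf E[F(N,W^\perp);E_r\cap G_r]=\frac{\varphi(r)}r\,\mathbf E\Big[\int_{\eta_r}^{\delta r^2}F\Big(r+\frac\eta r,W^\perp\Big)e^{-\eta-\eta^2/(2r^2)}d\eta;\ R\le\delta r\Big].\tag{3.7}$$

On $\{R\le\delta r\}$ we have $e^{-\eta_r}\le e^{V+C\delta R^2}$. By Hölder's inequality, we may fix $\delta$ so small that

$$e^{V+C\delta R^2}\in L^{p_0}\qquad\text{for some }p_0>1.\tag{3.8}$$

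Dominated convergence gives $\mathbf P\{E_r\cap G_r\}\sim\Psi(r)\mathbf Ee^V$. Together with (3.6), this proves the theorem. $\square$

Next we describe $X$ near the endpoints of $[0,1]$ under $\mathbf P_r=\mathbf P\{\cdot\mid E_r\}$. Put

$$v_r=q\Lambda r^{q-2},\qquad\Delta=\Big(\frac{(1-D)(2-D)\Lambda^{2/q}}{H^{2-2/q}\,r^2}\Big)^{1/\alpha},\tag{3.9}$$

and note that $r\Delta\log r\to0$, since $\alpha<2$. Define the overshoot $\mathcal O=(X(1)-\Lambda r^q)/v_r$, and

$$\xi_0(x)=-\frac{X(x)-H\Lambda r^qx}{v_r},\qquad\xi_1(x)=\frac{X(1+x)-X(1)-H\Lambda r^qx}{v_r}.$$

LEMMA 2. (i) *Under $\mathbf P_r$, the finite-dimensional distributions of $(\mathcal O,\xi_0(\Delta\cdot),\xi_1(\Delta\cdot))$ converge to those of $(\mathcal E,\mathcal W_0,\mathcal W_1)$, locally uniformly in the time arguments.*

(ii) *There is an $x_0>0$ such that, for $|s|\le x_0/\Delta$ and large $r$, we can write $\xi_i(\Delta s)=-\vartheta_i(s)|s|^\alpha+\varepsilon_i(s)$ with $\frac12\le\vartheta_i(s)\le2$. For every $p\ge1$,*

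$$\mathbf E_r\mathcal O^p\le C_p,\qquad\mathbf E_r|\varepsilon_i(s)|^p\le C_p\big(|s|^{1/2}+|s|^{\alpha/2}\big)^p.$$

PROOF. Substituting $y=|x|y'$ in (3.2) and using dominated convergence, we get, as $x\to0$,

$$\Lambda\big(U(1+x)-U(1)\big)=\int_0^1\big(|y+x|^{-D}-y^{-D}\big)U(1-y)^{q-1}dy\sim-\frac{U(1)^{q-1}}{1-D}\operatorname{sign}(x)|x|^{1-D}.$$

With $U(1)^q=H\Lambda$ and (3.9), this gives

$$\frac{r^q}{v_r}\Big(\int_1^{1+x}U^q-H\Lambda x\Big)=-(1+o(1))\,|x/\Delta|^\alpha\qquad\text{as }x\to0.$$

On $G_r$ we have $\mathrm{He}_q(N)=r^q+O(r^{q-2}(1+|\eta|))$. Hence (2.5) yields, on $G_r$,

$$\begin{aligned}\xi_1(\Delta s)={}&-\frac{\mathrm{He}_q(N)}{r^q}(1+o(1))|s|^\alpha+O\big((1+|\eta|)\Delta|s|\big)\\&+\sum_{k=1}^q\binom qk\frac{\mathrm{He}_{q-k}(N)}{v_r}\,I_k\big(f_k(U^{q-k}\mathbf 1_{[1,1+\Delta s]})^\perp\big),\end{aligned}\tag{3.10}$$

where $o(1)$ refers to $\Delta s\to0$. By the symmetry of $U$, the process $\xi_0$ has a corresponding expansion with the same leading term. For small $\delta$ and $x_0$, that term defines $\vartheta_i(s)\in[\frac12,2]$.

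By (2.1) and (2.3), the $k$th summand in (3.10) is bounded by a function of $W^\perp$ with $L^p$ norm at most

$$C_p\,r^{2-k}|\Delta s|^{1-kD/2}\le C_p\,(r\Delta^{D/2})^{1-k}|s|^{1-kD/2}.\tag{3.11}$$

Here $r\Delta^{D/2}\to\infty$, and $\frac12<1-kD/2\le\alpha/2$. By (3.7), (3.8) and Hölder's inequality, these bounds persist under $\mathbf P_r$ on $G_r$. For the same reason, $\eta$ and $\mathcal O\le C(|\eta|+R^2)$ have bounded moments there. This proves (ii) on $G_r$, and by symmetry on $G_r^-$.

Off these events take $\vartheta_i=1$. The unconditional $L^p$ norms of $\mathcal O$ and $\varepsilon_i(s)/|s|^{1/2}$ then grow at most polynomially in $r$. So (3.6) and Hölder's inequality, with exponent close to one on the probability, complete the proof of (ii).

For (i), fix $\eta$ in (3.7). Then $\mathcal O\to\eta+V$. By (3.10) and (3.11), $\xi_1(\Delta s)+|s|^\alpha$ differs by a term tending to zero in probability from the Gaussian variable

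$$r\Lambda^{-1}I_1\big(f_1(U^{q-1}\mathbf 1_{[1,1+\Delta s]})^\perp\big),$$

and likewise at the other endpoint.

Before projection, the covariances of these variables at one endpoint converge to those of $\sqrt2B$, by (2.1) and (3.9). Covariances between the two endpoints are $O(r^2\Delta^2)\to0$. The kernels are bounded in norm, and their inner product with a bounded, compactly supported function is $O(r\Delta)\to0$. So they tend weakly to zero. The projection is therefore negligible, and the limit is independent of $V$.

By (3.8) we may pass to the limit in (3.7). Substituting $\eta+V$ for $\eta$ gives (i). $\square$

**4. Overload and the Piterbarg properties.** For a level $u$, define $\tau=\tau(u)$ and $r=r(u)$ by

$$\tau=\Big(\frac{Hu}{c(\gamma-H)}\Big)^{1/\gamma},\qquad\Lambda r^q=\frac{\gamma u}{(\gamma-H)\tau^H},$$

and let $\Delta$ be given by (3.9). The critical window length is $w(u)=\tau\Delta$. It is a constant multiple of $u^\zeta$, where

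$$\zeta=\frac{q-1+2H-\gamma}{\gamma(q-1+H)}.$$

THEOREM 3. *Let $X$ be the Hermite process of order $q\ge2$ and index $H\in(\frac12,1)$. Let $Y$ be given by (1.1), with $c>0$ and $\gamma>H$. The following hold as $u\to\infty$.*

(i) *We have*

$$\mathbf P\{Y(0)>u\}\sim\kappa\,\mathcal H\sqrt{\frac{2\pi q}{H(\gamma-H)}}\;\frac{\Psi(r)}{r\Delta}.$$

(ii) *If $t(u)/w(u)\to T\in[0,\infty)$, then*

$$\frac{\mathbf P\{\sup_{[0,t(u)]}Y>u\}}{\mathbf P\{Y(0)>u\}}\to\mathcal H^+(T),\qquad\frac{\mathbf P\{\inf_{[0,t(u)]}Y>u\}}{\mathbf P\{Y(0)>u\}}\to\mathcal H^-(T).$$

(iii) *If $t(u)/w(u)\to\infty$, then, with $\lambda(u)=\mathcal H\,\mathbf P\{Y(0)>u\}/w(u)$,*

$$\mathbf P\Big\{\sup_{[0,t(u)]}Y>u\Big\}\sim1-e^{-\lambda(u)t(u)}.$$

The proof uses three lemmas. For $\theta=(a,b)$ with $\ell=b-a\ge0$, put

$$\chi(\theta)=\frac{X(b)-X(a)-\Lambda r^q\omega(\ell)}{v_r},\qquad\omega(\ell)=1-\frac H\gamma+\frac H\gamma\ell^\gamma,$$

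and $\sigma(u)=v_r\tau^H=q\gamma u/((\gamma-H)r^2)$. By self-similarity,

$$\Big\{\frac{Y(\tau a)-u}{\sigma(u)}\Big\}_{a}\overset d=\Big\{\sup_{b\ge a}\chi(a,b)\Big\}_a.\tag{4.1}$$

The function $\omega(\ell)\ell^{-H}$ has its only minimum at $\ell=1$. Near that point it equals $1+\frac12H(\gamma-H)(\ell-1)^2+O(|\ell-1|^3)$.

Write $\psi(\theta)=\mathbf P\{\chi(\theta)>0\}$ and $\Sigma=\{\theta:|\ell-1|\le2r^{-1}\log r\}$. We say that a set is *hit* if $\chi>0$ somewhere on it.

LEMMA 3. *Fix $y\in\mathbb R$ and $p\ge1$. The following hold uniformly for $\theta$ and $\theta'=\theta+\Delta z$ in $\Sigma$.*

(i) *$\mathbf P\{\chi(\theta)>y\}\sim e^{-y}\psi(\theta)$, and*

$$\psi(\theta)\sim\kappa\Psi(r)\exp\Big\{-\frac{H(\gamma-H)}{2q}r^2(\ell-1)^2\Big\}.$$

*In particular, $\psi(\theta')\sim\psi(\theta)$ for bounded $z$.*

(ii) *Given $\chi(\theta)>y$, the finite-dimensional distributions of $\chi(\theta+\Delta\cdot)$ converge to those of $y+\mathcal E+\mathcal W$, where $\mathcal W(z)=\mathcal W_0(z_0)+\mathcal W_1(z_1)$.*

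(iii) *For bounded $z$, $\ \mathbf E[|\chi(\theta')-\chi(\theta)|^p;\chi(\theta)>-1]\le C\psi(\theta)|z|^{p/2}$.*

(iv) *There is an $\varepsilon_0\in(0,\frac12)$ such that, with $m=e^{\varepsilon_0r^2}$ and for $|\theta'-\theta|\le2m$,*

$$\mathbf P\{\chi(\theta)>-1,\ \chi(\theta')>-1\}\le C\psi(\theta)(1+|z|)^{-20}.$$

PROOF. For the process (2.2), the event $\{\chi(\theta)>y\}$ is $E_{r'}$, where $\Lambda r'^q\ell^H=\Lambda r^q\omega(\ell)+yv_r$. Thus

$$\frac{r'^2}2=\frac{r^2}2+y+\frac{H(\gamma-H)}{2q}r^2(\ell-1)^2+o(1),$$

and Theorem 2 gives (i).

Form $\mathcal O$, $\xi_0$ and $\xi_1$ from the process (2.2) at level $r'$. In $\Sigma$, both $\omega'$ and $H(r'/r)^q\ell^{H-1}$ equal $H+O(r^{-1}\log r)$. Therefore

$$\chi(\theta')=y+(1+o(1))\big(\mathcal O+\xi_0(\Delta z_0/\ell)+\xi_1(\Delta z_1/\ell)\big)+O(r\Delta\log r)|z|,$$

with nonrandom error terms. The factor $1+o(1)$ does not depend on $z$. So Lemma 2 gives (ii) and (iii).

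For (iv), suppose first that $|\theta'-\theta|\le x_0/2$. By Lemma 2(ii), the expression above has a drift below $-|z|^\alpha/C$ for large $|z|$. Its remaining random part has $L^p$ norm $O(|z|^{\alpha/2})$ for every $p$. As $\alpha>1$, Markov's inequality gives the bound.

Now let $|\theta'-\theta|>x_0/2$. Let $N_\theta$ and $N_{\theta'}$ be the variables $N$ for the two intervals. Their kernels are translates of $h_*$, dilated by factors tending to one. So their correlation is at most some $\varrho<1$ in absolute value.

Choose $\delta'$ with $2(1-\delta')^2>1+\varrho$. By (3.6), a joint exceedance forces $|N_\theta|\wedge|N_{\theta'}|\ge(1-\delta')r$, outside an event of probability $e^{-(1+\varepsilon)r^2/2}$. This inequality has probability at most $4\exp\{-(1-\delta')^2r^2/(1+\varrho)\}$. Hence the joint exceedance has probability at most $e^{-r^2/C}\psi(\theta)$. This gives (iv) for small $\varepsilon_0$. $\square$

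LEMMA 4. (i) *Fix $T,S\ge0$. For functions on $[0,T]\times[0,S]$, let $\Gamma^+=\sup_{z_0}\sup_{z_1}$ and $\Gamma^-=\inf_{z_0}\sup_{z_1}$. Uniformly over rectangles contained in $\Sigma$,*

$$\mathbf P\{\Gamma^\pm\chi(\theta+\Delta\cdot)>0\}\sim\mathcal H^\pm(T)\,\mathcal H^+(S)\,\psi(\theta).$$

(ii) *Two squares of side $\Delta$ in $\Sigma$, with corners $\theta$ and $\theta'$ at distance $d\Delta\le\frac32m$, are both hit with probability at most*

$$C\big(\psi(\theta)+\psi(\theta')\big)(1+d)^{-10}.$$

PROOF. Put $F_\theta(z)=2\wedge(\chi(\theta+\Delta z)+1)_+$. An increment of $F_\theta$ vanishes unless $\chi>-1$ at one of its two points. So Lemma 3(iii) gives, on bounded sets,

$$\mathbf E|F_\theta(z)-F_\theta(z')|^p\le C\psi(\theta)|z-z'|^{p/2}.\tag{4.2}$$

To prove (i), let $\Gamma_n$ be the functional $\Gamma^\pm$ restricted to a finite product grid of mesh at most $1/n$. Abbreviate $\chi(\theta+\Delta\cdot)$ to $\chi$, and take $|y|<1$ and $M>2$. By Lemma 3(i) and (ii),

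$$\frac{\mathbf P\{\Gamma_n\chi>y,\ \chi(\theta)>-M\}}{\psi(\theta)}\to e^M\mathbf P\{\mathcal E-M+\Gamma_n\mathcal W>y\}=\mathbf E\big[e^M\wedge e^{\Gamma_n\mathcal W-y}\big].$$

By Lemma 3(iii), applied at each grid point,

$$\mathbf P\{\Gamma_n\chi>y,\ \chi(\theta)\le-M\}\le C_n\psi(\theta)/(M-1).$$

Letting $M\to\infty$, we obtain $\mathbf P\{\Gamma_n\chi>y\}\sim\psi(\theta)e^{-y}\mathbf Ee^{\Gamma_n\mathcal W}$.

By (4.2) and Kolmogorov's criterion, $|\Gamma^\pm F_\theta-\Gamma_nF_\theta|\ge\varepsilon$ has probability at most $C\psi(\theta)\varepsilon^{-10}n^{-1/2}$. Up to this error, $\mathbf P\{\Gamma^\pm\chi>0\}$ lies between $\mathbf P\{\Gamma_n\chi>\varepsilon\}$ and $\mathbf P\{\Gamma_n\chi>-\varepsilon\}$. Let $n\to\infty$ and then $\varepsilon\to0$. Since $\mathbf Ee^{\Gamma^\pm\mathcal W}=\mathcal H^\pm(T)\mathcal H^+(S)$, this proves (i).

For (ii), consider the field $F_\theta(z)F_{\theta'}(z')$ on $[0,1]^4$. Apply the Cauchy–Schwarz inequality to (4.2), with $p=20$, and Lemma 3(iv). This shows that the field satisfies Kolmogorov's criterion with constant

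$$C(\psi(\theta)+\psi(\theta'))(1+d)^{-10}.$$

Its tenth moment at the origin obeys the same bound, and hence so does that of its supremum. The supremum exceeds one when both squares are hit. $\square$

LEMMA 5. *The set $\{0\le a\le1,\ |\ell-1|\ge r^{-1}\log r\}$ is hit with probability at most $C\Psi(r)\exp\{-(\log r)^2/C\}$.*

PROOF. By self-similarity and (2.4), the part with $2^j\le\ell\le2^{j+1}$ is hit with probability at most $C\exp\{-2^{2j(\gamma-H)/q}r^2/C\}$. The sum over $j\ge j_0$ is at most $Ce^{-r^2}$ for a large constant $j_0$.

For $\ell\le2^{j_0}$, round $a$ and $\ell$ down to multiples of $r^{-7}$. This does not increase $\omega(\ell)$. By (2.4), it changes $X(b)-X(a)$ by at most $r^{q-2}$, outside an event of probability $Ce^{-r^2}$. There are $O(r^{14})$ grid points, and at each of them $\omega(\ell)\ell^{-H}\ge1+(\log r)^2/(Cr^2)$. Theorem 2 and a union bound finish the proof. $\square$

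PROOF OF THEOREM 3(i) AND (ii). Put

$$\Pi=\kappa\sqrt{\frac{2\pi q}{H(\gamma-H)}}\;\frac{\Psi(r)}{r\Delta}.$$

By Lemma 3(i), $\Pi$ is asymptotic to $\Delta^{-1}$ times the integral of $\psi$ over $|\ell-1|\le r^{-1}\log r$.

By monotonicity and the continuity of $\mathcal H^\pm$, we may assume that $t(u)=Tw(u)$. So $a\in[0,T\Delta]$ in (4.1). Fix a large perfect square $S$. Cover the relevant values of $b$ by intervals $J_j$ of length $S\Delta$, alternating with gaps of length $\sqrt S\Delta$.

By Lemma 4(i), the probabilities that $\Gamma^\pm\chi>0$ on the rectangles $[0,T\Delta]\times J_j$ add up to

$$(1+o(1))\,\Pi\,\mathcal H^\pm(T)\,\frac{\mathcal H^+(S)}{S+\sqrt S}.\tag{4.3}$$

Suppose that at most one rectangle is hit, and that there is no hit outside the rectangles. Then the supremum (respectively, the infimum) over $a$ of $\sup_{b\ge a}\chi(a,b)$ is positive exactly when $\Gamma^+\chi$ (respectively, $\Gamma^-\chi$) is positive on one rectangle. So the desired probability differs from (4.3) by at most the sum of three terms:

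- the probability of a hit in a gap, which is $O(\Pi/\sqrt S)$ by Lemma 4(i) for squares of side $\Delta$;
- the sum over pairs of rectangles of the probability that both are hit, which is $O(\Pi/\sqrt S)$ by Lemma 4(ii);
- the probability in Lemma 5, which is $o(\Pi)$.

The constants do not depend on $S$. Letting $u\to\infty$ and then $S\to\infty$ gives the asymptotics $\mathcal H^\pm(T)\mathcal H\Pi$. The case $T=0$ is (i), and (ii) follows. $\square$

PROOF OF THEOREM 3(iii). Put $L=t(u)/\tau$, $T=L/\Delta\to\infty$ and $\nu=\lambda(u)\tau\sim\mathcal H^2\Pi/\Delta$. Notice that $\nu m\to0$. By passing to subsequences, we may treat $L\le m$ and $L>m$ separately.

Let $L\le m$. Repeat the preceding argument with squares of side $S\Delta$, separated by gaps of width $\sqrt S\Delta$ in both coordinates. Use those squares that lie in $\{0\le a\le L\}$ and meet $\{|\ell-1|\le r^{-1}\log r\}$. Their hitting probabilities add up to

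$$(1+o(1))\,T\Pi\,\Big(\frac{\mathcal H^+(S)}{S+\sqrt S}\Big)^2.$$

Gaps and pairs contribute $O(T\Pi/\sqrt S)$, by Lemma 4. The incomplete last column contributes $O(S\Pi)=o(T\Pi)$. The remaining values of $\ell$ contribute $o(T\Pi)$, by Lemma 5 and stationarity. The probability is therefore asymptotic to $\mathcal H^2T\Pi\sim\nu L$, as claimed.

Let $L>m$. By monotonicity in $L$, it suffices to treat bounded $\nu L$. Put $n=\sqrt m$, and divide $[0,L]$ into blocks of length $n$ separated by gaps of length $\sqrt n$. By the first case, the gaps and the incomplete last block contribute $o(\nu L)$. By Lemma 5, so do the values $\ell>2$.

From (i) we get

$$\lambda(u+y\sigma(u))\sim e^{-y}\lambda(u)\qquad\text{for fixed }y.\tag{4.4}$$

So (4.1), the first case and Lemma 5 show that $\chi$ exceeds $y$, for some $a$ in a given block and some $\ell\le2$, with probability asymptotic to $e^{-y}\nu n$.

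Put $M=\sqrt n-2$, and define $\tilde X$ by replacing $g_s$ with $\tilde g_s=g_s\mathbf 1_{[s-M,s]}$. The corresponding fields $\tilde\chi$, restricted to $\ell\le2$, are independent over different blocks. For $|s-s'|\le3$ we have

$$0\le|s-s'|^{-D}-\int\tilde g_s\tilde g_{s'}\le CM^{-D}.$$

Since $0\le\tilde g_s\le g_s$, it follows that the increment of $X-\tilde X$ over an interval of length $x\le3$ has variance at most $CM^{-D}x^{2-(q-1)D}\le CM^{-D}x^{2H}$.

By (2.4), for each $\varepsilon>0$, the probability that $|\chi-\tilde\chi|>\varepsilon$ for some $a\in[0,1]$ and $\ell\le2$ is at most $C\exp\{-M^{D/q}/C\}=o(\nu)$. There are $(1+o(1))L/n$ blocks. Comparing $\chi$ with $\tilde\chi$ at the levels $\pm\varepsilon$, we find that the desired probability lies between the two quantities

$$1-\exp\{-(1+o(1))e^{\pm2\varepsilon}\nu L\}+o(\nu L).$$

Let $\varepsilon\to0$, and recall that $\nu L=\lambda(u)t(u)$. $\square$

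COROLLARY 1. *Each of (1.2a) and (1.2b) holds if and only if $t(u)=o(u^\zeta)$. In particular, $Y$ has the Piterbarg property if and only if $\gamma<q-1+2H$.*

PROOF. Sufficiency is Theorem 3(ii) with $T=0$. If $t(u)\ge Tw(u)$ along a sequence, with $T>0$, then both ratios have lower limit at least $\mathcal H^+(T)>1$ along it. $\square$

COROLLARY 2. (i) *As $u\to\infty$, the variable $\lambda(u)\inf\{t\ge0:Y(t)>u\}$ converges in law to $\mathcal E$.*

(ii) *If $u_t\to\infty$ and $t\lambda(u_t)\to1$ as $t\to\infty$, then*

$$\mathbf P\Big\{\sup_{[0,t]}Y\le u_t+y\sigma(u_t)\Big\}\to\exp\{-e^{-y}\}\qquad\text{for }y\in\mathbb R.$$

This follows from Theorem 3(iii) and (4.4).

**5. Discussion and examples.** The constants $\Lambda$ and $\kappa$ are determined by the integral equation (3.2) and its linearization. We have no closed form for them. The rest of the dependence on $U$ disappears through the identity $U(0)^q=U(1)^q=H\Lambda$. For $\gamma=1$, this identity says that the most likely inflow rate equals the service rate at both ends of the interval that produces the overload.

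EXAMPLE 1. For $q=2$, $X$ is the Rosenblatt process. Then $\Lambda$ is the largest eigenvalue of the kernel $|s-x|^{H-1}$ on $[0,1]$, and $\Lambda\mu_1,\Lambda\mu_2,\dots$ are the other eigenvalues. The law of $X(1)$ is infinitely divisible, but its tail is exponential, so the subexponential theory does not apply. For $\gamma=1$, Theorem 3 gives

$$\mathbf P\{Y(0)>u\}\sim K\,u^{-H(1-H)/(1+H)}\exp\Big\{-\frac{c^Hu^{1-H}}{2\Lambda H^H(1-H)^{1-H}}\Big\}.$$

The properties (1.2) hold exactly for $t(u)=o(u^{2H/(1+H)})$.

EXAMPLE 2. Let $\gamma=1$ and $H_0=\alpha/2=1-(1-H)/q$. Then $r$ is proportional to $u^{1-H_0}$, and $\zeta=(2H_0-1)/H_0$. These are the exponents that Hüsler and Piterbarg (1999) and Piterbarg (2001) found for fractional Brownian input of index $H_0$. So the overload probability is asymptotic to a constant multiple of that for such an input, with a suitable service rate. The Gaussian model that matches $X$ in overload thus has index $H_0>H$, although the one that matches its covariance has index $H$.

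EXAMPLE 3. For $q\ge3$, Theorem 2 shows that $X(1)$ has a Weibull tail with exponent $2/q<1$. In Example 5 of Albin and Samorodnitsky (2004), an $H$-self-similar input with independent increments and this Weibull exponent loses the Piterbarg property when $\gamma\ge H+q/2$. By Corollary 1, the Hermite input keeps it for all $\gamma<H+(q-1+H)$, a strictly larger range. Hence the index and the Weibull exponent of the input do not determine the threshold.
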